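\documentclass[11pt]{amsart}

\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{subs}[theorem]{ }
\numberwithin{equation}{section}

\def\bA{\mathbb A}
\def\bC{\mathbb C}
\def\bL{\mathbb L}
\def\bN{\mathbb N}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\sX{\mathscr X}
\def\sY{\mathscr Y}
\def\al{\alpha}
\def\Var{\mathrm{Var}}
\def\Bir{\mathrm{Bir}}
\def\VP{\mathrm{VP}}
\def\td{\mathrm{td}}
\def\lct{\mathrm{lct}}
\def\lcm{\mathrm{lcm}}
\def\dlct{{}^{(d)}\lct}
\def\Zmot{Z^{\mathrm{mot}}}
\def\Ztd{Z^{\mathrm{td}}}
\def\TT{\llbracket T\rrbracket}

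\title{A short proof that remarkable numbers give motivic poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budur, de Lorenzo Poza, Shi, and Zuo showed that the remarkable numbers of a regular function give poles of its motivic zeta function. We give a short proof. Along arithmetic progressions the codimension of the contact loci is eventually linear, and a single specialization shows that every slope gives a pole. The same argument recovers their comparison of pole orders with the top-dimension zeta function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a non-zero regular function $f$ on a smooth irreducible complex variety $X$ of dimension $n$, and assume that $f$ vanishes somewhere. The $m$-jets on $X$ along which $f$ has order exactly $m$ form the contact locus $\sX_m$. The motivic zeta function is the generating series
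\begin{equation}\label{eqZ}
\Zmot_f(T)=\sum_{m\ge 0}[\sX_m]\,\bL^{-mn}T^m\quad\in K_0(\Var_\bC)[\bL^{-1}]\TT,
\end{equation}
where $\bL=[\bA^1]$. Its poles are the subject of the monodromy conjecture. It is hard to tell which of the candidates supplied by a resolution really are poles. Budur, de Lorenzo Poza, Shi, and Zuo \cite{BLSZ} discovered a combinatorial condition that protects a candidate from cancellation. The purpose of this article is to give a simpler proof of their theorem.

For the statement, take a log resolution $\mu:Y\to X$ of $f$ which is an isomorphism away from $f^{-1}(0)$. Let $E_i$, $i\in S$, be the components of the divisor of $f\circ\mu$. Let $N_i$ and $\nu_i-1$ be their multiplicities in this divisor and in the relative canonical divisor $K_\mu$, respectively. For $I\subset S$ put $E_I=\cap_{i\in I}E_i$ and $E_I^\circ=E_I\setminus\cup_{j\notin I}E_j$. The formula of Denef and Loeser \cite[Theorem 2.2.1]{DL98} reads
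\begin{equation}\label{eqDL}
\Zmot_f(T)=\sum_{I\subset S}[E_I^\circ]\prod_{i\in I}\frac{(\bL-1)\,\bL^{-\nu_i}T^{N_i}}{1-\bL^{-\nu_i}T^{N_i}}.
\end{equation}
We call $I$ a {\it face} if both $I$ and $E_I$ are non-empty. For a face, set $N_I=\gcd_{i\in I}N_i$ and $\al_I=\min_{i\in I}\nu_i/N_i$.

\begin{defn}\label{defRem} (\cite[Definition 1.1]{BLSZ})
The {\it remarkable numbers} of $f$ are the numbers $\al_I$, where $I$ is a face such that $\al_J\ge\al_I$ for every face $J$ with $N_J\mid N_I$.
\end{defn}

Write $C_m$ for the codimension of $\sX_m$ in the space of $m$-jets, with $C_m=\infty$ if $\sX_m=\emptyset$. Poles and their orders have the same meaning here as in \cite{BLSZ}, see \ref{subPoles}. The main result of that paper is:

\begin{theorem}\label{thmA} {\rm (\cite[Theorem 1.2]{BLSZ})}
\begin{enumerate}
\item The remarkable numbers do not depend on $\mu$. They are the finite limits of subsequences of $(C_m/m)_{m\ge 1}$.
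\item For every remarkable number $\al$, the series $\Zmot_f(T)$ has a pole at $-\al$.
\end{enumerate}
\end{theorem}

Our proof has two steps. Let $N=\lcm(N_i\mid i\in S)$. First, on each residue class modulo $N$ on which $C_m$ is not always infinite, one has $C_m=\al m+c$ for large $m$, and the slopes $\al$ are the remarkable numbers. Second, multiply the Poincar\'e specialization of $\Zmot_f(T)$ by a denominator, rescale $T$ by $\bL^\al$, and let $\bL$ tend to infinity on this residue class. Each factor of the denominator that belongs to a candidate other than $-\al$ degenerates to a monomial, whereas the series keeps infinitely many terms. The product is a polynomial, so some factor must belong to $-\al$. The only inputs are (\ref{eqDL}) and the leading term of the virtual Poincar\'e polynomial.

Theorem \ref{thmA} has a refinement involving pole orders. Let $\sX_m^\td$ be the union of the irreducible components of $\sX_m$ of maximal dimension, and let $t_m$ be their number. The {\it top-dimension zeta function} of \cite{BLSZ} records their birational classes, see \ref{subBurn}:
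$$
\Ztd_f(T)=\sum_{m\ge 0}\{\sX_m^\td\}\,\cL^{-mn}T^m\quad\in\bZ[\Bir_\bC][\cL^{-1}]\TT.
$$

\begin{theorem}\label{thmB}
The series $\Ztd_f(T)$ is rational. Moreover:
\begin{enumerate}
\item Its poles are exactly the negatives of the remarkable numbers.
\item Each of its poles is a pole of $\Zmot_f(T)$ of at least the same order.
\item The order of a pole $-\al$ of $\Ztd_f(T)$ is the least integer $r$ such that $t_m=O(m^{r-1})$ on all residue classes modulo $N$ on which $C_m/m$ tends to $\al$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are \cite[Theorem 1.4]{BLSZ}. Part (3) is a by-product of our proof; in \cite[4.8]{BLSZ} the orders are described in terms of $\mu$ instead. For Theorem \ref{thmB} we need one more input, the change of variables lemma of Denef and Loeser, stated as Theorem \ref{thmDL}.

\begin{subs}{\bf Earlier work.}
In \cite{BLSZ}, Theorem \ref{thmA} is deduced from Theorem \ref{thmB}. The series $\Ztd_f(T)$ is first identified with the top-degree subseries of a birational zeta function, using $m$-separating resolutions and the crepant-birational invariance proved in \cite{BBNV}. It is then computed by an algorithm for rational series over signed graded rings. The authors note that the Burnside ring can be avoided for Theorem \ref{thmA}, but that this leaves their argument unchanged. We use neither the algorithm, nor birational zeta functions, nor any resolution other than $\mu$. We know of no other proof of Theorem \ref{thmA} (2). The recent paper \cite{BSZ}, which proves the monodromy conjecture for the remarkable numbers, quotes it from \cite{BLSZ}.

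Several of our ingredients are borrowed. The positivity of the leading coefficient of the Poincar\'e polynomial was used to detect the largest pole in \cite[Theorem 3.5]{NX} and \cite[Theorem 3.2.3]{HN}, and it is used again in \cite{BLSZ}. The limit of $C_m/m$ on a residue class, and with it the description in Theorem \ref{thmA} (1), is \cite[Theorem 1.7]{BLSZ}, which extends \cite{Mu}. Proposition \ref{propLin} sharpens this limit to an exact formula, and takes from the proof there the idea of increasing one contact order by $N/N_i$. Proposition \ref{propKey} replaces \cite[Lemma 3.11]{BLSZ}. It is an instance of the classical relation between the degrees of the terms of a recurrent sequence and the Newton polygon of the recurrence, see for example \cite{Ga}. Lemmas \ref{lemCm} and \ref{lemTop} are forms of the decomposition of contact loci from \cite{ELM}, and the latter is equivalent to \cite[Lemma 4.2]{BLSZ}. We prove all four statements below.
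\end{subs}

\begin{subs}{\bf Outline.}
Section \ref{secPre} collects notation and standard facts. Section \ref{secKey} contains the criterion for a pole. Theorem \ref{thmA} and its real analog are proved in Section \ref{secMot}, and Theorem \ref{thmB} in Section \ref{secTd}. Section \ref{secEx} illustrates the argument. A reader interested only in Theorem \ref{thmA} can skip \ref{subBurn}, \ref{subJets}, and Theorem \ref{thmDL}.
\end{subs}

\section{Preliminary material}\label{secPre}

\begin{subs}{\bf Notation.}\label{subNot}
All congruences are modulo $N$, and $0\in\bN$. For $a\in\bN^S$ put
$$
I(a)=\{i\in S\mid a_i>0\},\qquad N(a)=\sum_{i\in S} a_iN_i,\qquad \nu(a)=\sum_{i\in S} a_i\nu_i.
$$
For $m\ge 1$, let $\Lambda_m$ be the finite set of those $a$ for which $I(a)$ is a face and $N(a)=m$. If $I$ is a face, the normal crossings condition implies that $E_I$ has pure dimension $n-|I|$ and that $E_I^\circ$ is dense in it.

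As in \cite{BLSZ}, for $d\ge 1$ set
$$
\dlct(f)=\min\{\al_I\mid I\text{ is a face and }N_I\mid d\},
$$
with $\min\emptyset=\infty$. This depends only on $d$ modulo $N$. {\it Its finite values are the remarkable numbers.} Indeed, Definition \ref{defRem} asks that $I$ attain the minimum for $d=N_I$, and a face $I$ which attains the minimum for some $d$ also attains it for the divisor $N_I$ of $d$.

For a sequence of numbers $u$, write $\Delta u(m)=u(m)-u(m-N)$. Then $\Delta^ru(m)=0$ for all large $m\equiv d$ if and only if $u(m)$ agrees, for all large $m\equiv d$, with a polynomial in $m$ of degree $<r$.
\end{subs}

\begin{subs}{\bf Grothendieck ring.}\label{subVP}
The virtual Poincar\'e polynomial is a ring homomorphism
$$\VP:K_0(\Var_\bC)[\bL^{-1}]\to\bZ[w^{\pm}]$$
with $\VP(\bL)=w^2$. For a variety $V\ne\emptyset$, the polynomial $\VP([V])$ has degree $2\dim V$, and its leading coefficient counts the components of $V$ of maximal dimension, see \cite[\S 8]{Ni}. The space of $m$-jets on $X$ has dimension $(m+1)n$. So, if $\sX_m\neq\emptyset$,
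\begin{equation}\label{eqLead}
\VP([\sX_m]\bL^{-mn})=t_m\,w^{2(n-C_m)}+\text{terms of lower degree}.
\end{equation}
\end{subs}

\begin{subs}{\bf Burnside ring.}\label{subBurn}
The ring $\bZ[\Bir_\bC]$ of \cite{KT} has as a $\bZ$-basis the birational classes $\{V\}$ of irreducible varieties, with $\{V\}\{V'\}=\{V\times V'\}$. The class of a reducible variety is the sum of the classes of its components, and $\cL=\{\bA^1\}$. Sending $\{V\}$ to $w^{2\dim V}$ for irreducible $V$ defines a ring homomorphism $\rho:\bZ[\Bir_\bC][\cL^{-1}]\to\bZ[w^\pm]$. If $\sX_m\neq\emptyset$, then
\begin{equation}\label{eqLead2}
\rho(\{\sX^\td_m\}\cL^{-mn})=t_m\,w^{2(n-C_m)}.
\end{equation}
\end{subs}

\begin{subs}{\bf Jets.}\label{subJets}
Let $\mu_l:J_l(Y)\to J_l(X)$ be the map induced by $\mu$ on $l$-jets. A map is a {\it piecewise trivial $\bA^e$-fibration} if its image has a finite partition into locally closed subvarieties $V$ over each of which it is isomorphic to the projection $V\times\bA^e\to V$. The next result is \cite[Lemma 3.4]{DL99}, see also \cite[\S 1]{ELM}.
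\end{subs}

\begin{theorem}\label{thmDL}
Let $l\ge 2e\ge 0$. The jets in $J_l(Y)$ of order $e$ along $K_\mu$ form a union of fibers of $\mu_l$, on which $\mu_l$ is a piecewise trivial $\bA^e$-fibration. Two such jets in the same fiber have the same image in $J_{l-e}(Y)$.
\end{theorem}

\begin{subs}{\bf Poles.}\label{subPoles}
Let $R$ be either $K_0(\Var_\bC)[\bL^{-1}]$ or $\bZ[\Bir_\bC][\cL^{-1}]$. Here and in Section \ref{secKey} we write $\bL$ for the class of $\bA^1$ in both cases, and $\sigma:R\to\bZ[w^\pm]$ for $\VP$ or $\rho$, respectively. A series $Z\in R\TT$ is {\it rational} if $Z=F/G$, where $F\in R[T]$ and $G$ is a product of binomials $1-\bL^{-a}T^b$ with integers $a,b\ge 1$.

We recall \cite[Definition 2.12]{BLSZ}. Let $\cA$ be obtained from $\bC\otimes R$ by adjoining the rational powers of $\bL$ and inverting $1-\xi\bL^q$ for all $q\in\bQ\setminus\{0\}$ and all roots of unity $\xi$. For $\al\in\bQ$, the {\it order} of $Z\neq 0$ at $-\al$ is the least $r\ge 0$ such that, for every root of unity $\xi$, the multiplicity in $\cA[T]$ of the factor $T-\xi\bL^\al$ in $G$ exceeds its multiplicity in $F$ by at most $r$. One calls $-\al$ a {\it pole} if $r>0$. The older definition in \cite[\S 4]{RV} looks only at $\xi=1$; like \cite{BLSZ}, we make no claim about it.

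Let $K=\cup_{k\ge 1}\bC(w^{1/k})$. We need two properties of the order $r$ of $Z$ at $-\al$:
\begin{enumerate}
\item[(P1)] $r$ is at most the number of binomials in $G$ with $a/b=\al$.
\item[(P2)] The rational function $\sigma(Z)\in K(T)$ has at most a pole of order $r$ at each point $T=\xi w^{2\al}$.
\end{enumerate}
Indeed, each binomial is a unit times the product of the factors $T-\xi\bL^{a/b}$ with $\xi^b=1$, and distinct elements $\xi\bL^q$ differ by a unit of $\cA$. This determines the multiplicities in $G$ and gives (P1). The map $\sigma$ extends to $\cA\to K$. It preserves the multiplicities in $G$ and cannot lower those in $F$, which gives (P2).
\end{subs}

\section{Leading-term specializations}\label{secKey}

In this section we show that a linear decrease of the degrees of the coefficients, on a single residue class, forces a pole. No positivity is needed.

\begin{proposition}\label{propKey}
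Let $Z\in R\TT$ be a rational series with a denominator that is a product of binomials $1-\bL^{-\beta N}T^N$, $\beta\in\frac1N\bZ_{>0}$. Write $\sigma(Z)=\sum_m z_mT^m$. Let $d\ge 1$ and $\al\in\frac1N\bZ_{>0}$, and suppose that for all large $m\equiv d$,
$$
z_m\neq 0\quad\text{and}\quad \deg z_{m+N}=\deg z_m-2\al N.
$$
Then $-\al$ is a pole of $Z$. If $r$ is its order, the leading coefficient $\tau_m$ of $z_m$ agrees, for large $m\equiv d$, with a polynomial in $m$ of degree $<r$.
\end{proposition}

\begin{proof}
Let $r\ge 0$ be the order of $Z$ at $-\al$. List as $\beta_j$, with repetitions, the numbers $\beta\neq\al$ in the denominator, and set
$$
Q(U)=(1-w^{-2\al N}U)^r\prod_j(1-w^{-2\beta_jN}U).
$$
By (P2), the rational function $Q(T^N)\sigma(Z)$ has no poles, so it is a polynomial in $T$. Fix a large $m_0\equiv d$ and put $H(U)=\sum_{l\ge 0}z_{m_0+lN}U^l$. For $l\ge\deg Q$, the coefficient of $U^l$ in $Q(U)H(U)$ is that of $T^{m_0+lN}$ in $Q(T^N)\sigma(Z)$. Hence $Q(U)H(U)$ is a polynomial too.

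Replace $U$ by $w^{2\al N}U$. Then $Q$ becomes $(1-U)^r\prod_j(1-w^{k_j}U)$, with integers $k_j=2(\al-\beta_j)N\neq 0$. By the hypothesis on degrees, $H$ becomes a power of $w$ times
$$
\widetilde H(U)=\sum_{l\ge 0}w^{-\deg z_{m_0+lN}}\,z_{m_0+lN}\,U^l.
$$
After dividing by a power of $w$, we find that
$$
(1-U)^r\cdot\prod_{k_j<0}(1-w^{k_j}U)\cdot\prod_{k_j>0}(w^{-k_j}-U)\cdot\widetilde H(U)
$$
is a polynomial in $U$. Every factor has coefficients in $\bZ[w^{-1}]$, so we can set $w^{-1}=0$. The two products become $1$ and a power of $-U$. Therefore
$$
(1-U)^r\sum_{l\ge 0}\tau_{m_0+lN}\,U^l\ \in\bZ[U].
$$
No $\tau_{m_0+lN}$ is zero, so $r>0$. The last display also says that $\Delta^r\tau(m)=0$ for large $m\equiv d$.
\end{proof}

\section{Motivic zeta functions}\label{secMot}

In this section we check the hypothesis of Proposition \ref{propKey} for $\Zmot_f(T)$.

\begin{lemma}\label{lemCm}
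For $m\ge 1$ we have $C_m=\min\{\nu(a)\mid a\in\Lambda_m\}$.
\end{lemma}

\begin{proof}
Expanding the geometric series in (\ref{eqDL}) gives
$$
[\sX_m]\bL^{-mn}=\sum_{a\in\Lambda_m}[E^\circ_{I(a)}]\,(\bL-1)^{|I(a)|}\,\bL^{-\nu(a)}.
$$
Under $\VP$, the term indexed by $a$ has degree $2(n-\nu(a))$ and a positive leading coefficient. So the terms of highest degree do not cancel, and we compare with (\ref{eqLead}).
\end{proof}

\begin{proposition}\label{propLin}
Let $d\ge 1$ and $\al=\dlct(f)$.
\begin{enumerate}
\item If $\al=\infty$, then $C_m=\infty$ for all positive $m\equiv d$.
\item If $\al<\infty$, there is a constant $c$ such that $C_m=\al m+c$ for all large $m\equiv d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Lemma \ref{lemCm}. Let $\Lambda$ be the union of the $\Lambda_m$ with $m\equiv d$. For $a\in\Lambda$, the number $N_{I(a)}$ divides both $N(a)$ and $N$, so it divides $d$. This proves (1). In case (2) it shows that $\al_{I(a)}\ge\al$, and hence
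\begin{equation}\label{eqExcess}
\nu(a)-\al N(a)\ \ge\ (\al_{I(a)}-\al)\,N(a)\ \ge\ 0\qquad\text{for all }a\in\Lambda.
\end{equation}

Some $a\in\Lambda$ has $\al_{I(a)}=\al$. To see this, take a face $I$ with $N_I\mid d$ and $\al_I=\al$, write $d=\sum_{i\in I}a_iN_i$ with $a_i\in\bZ$, and add multiples of $N$ to the $a_i$ to make them positive. Among all $a\in\Lambda$ with $\al_{I(a)}=\al$, let $b$ minimize the left side of (\ref{eqExcess}), which takes values in $\frac1N\bN$. Call the minimum $c$.

Choose $i\in I(b)$ with $\nu_i=\al N_i$. Increasing $b_i$ by $N/N_i$ preserves $I(b)$, adds $N$ to $N(b)$, and adds $\al N$ to $\nu(b)$. Repeating this gives $C_m\le\al m+c$ for all $m\equiv d$ with $m\ge N(b)$.

Conversely, let $a\in\Lambda_m$ with $m\equiv d$ and $m\ge Nc$. If $\al_{I(a)}=\al$, then $\nu(a)-\al m\ge c$ by minimality. Otherwise $\al_{I(a)}-\al\ge 1/N$, and (\ref{eqExcess}) gives $\nu(a)-\al m\ge m/N\ge c$. Thus $C_m\ge\al m+c$.
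\end{proof}

\begin{subs}{\bf Proof of Theorem \ref{thmA}.}
(1) By Proposition \ref{propLin}, $C_m/m$ tends to $\dlct(f)$ on the class of $d$. There are finitely many classes, so the finite limits of subsequences are the finite values of $\dlct(f)$. By \ref{subNot} these are the remarkable numbers. The sequence $C_m$ is defined without reference to $\mu$.

(2) Write $\al=\dlct(f)$. Each denominator $1-\bL^{-\nu_i}T^{N_i}$ in (\ref{eqDL}) divides $1-\bL^{-\beta N}T^N$ for $\beta=\nu_i/N_i$. By (\ref{eqLead}) and Proposition \ref{propLin}, for large $m\equiv d$ the coefficient of $T^m$ in $\VP(\Zmot_f(T))$ is non-zero of degree $2(n-c-\al m)$. So $-\al$ is a pole by Proposition \ref{propKey}. \hfill$\Box$
\end{subs}

\begin{subs}{\bf Real remarkable numbers.}
Suppose that $X$, $f$, and $\mu$ are defined over $\bR$, with $X$ quasi-projective and $X(\bR)\neq\emptyset$. Then (\ref{eqDL}) holds over $K_0(\Var_\bR)[\bL^{-1}]$. Call $I\neq\emptyset$ a face only if $E_I(\bR)\neq\emptyset$, in which case $E_I^\circ(\bR)$ has dimension $n-|I|$. Definition \ref{defRem} then gives the {\it real remarkable numbers}. By \cite{MP}, the virtual Poincar\'e polynomial of the real locus is a ring homomorphism $K_0(\Var_\bR)\to\bZ[u]$ with $\bL\mapsto u$. It sends $[V]$ to $0$ if $V(\bR)=\emptyset$, and otherwise to a polynomial of degree $\dim V(\bR)$ with positive leading coefficient. Use it, with $u=w^2$, in place of $\VP$, and let $C_m$ be the codimension of $\sX_m(\bR)$. The proof of Theorem \ref{thmA} applies unchanged and gives the real version \cite[Theorem 1.14]{BLSZ}.
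\end{subs}

\section{Top-dimension zeta functions}\label{secTd}

In this section we prove Theorem \ref{thmB}. Proposition \ref{propKey} bounds pole orders from below, so the remaining task is to find a denominator for $\Ztd_f(T)$. For a face $I$ and $m\ge 1$, let
$$
p_I(m)=\#\{a\in\Lambda_m\mid I(a)=I,\ \nu(a)=C_m\}.
$$

\begin{lemma}\label{lemTop}
If $m\ge 1$ and $\sX_m\neq\emptyset$, then
$$
\{\sX_m^\td\}\,\cL^{-mn}=\cL^{-C_m}\sum_{I\text{ face}}p_I(m)\,\{E_I\}\,\cL^{|I|}.
$$
In particular, $0\le p_I(m)\le t_m$ for every face $I$.
\end{lemma}

\begin{proof}
For $a\in\Lambda_m$ put $e(a)=\sum_ia_i(\nu_i-1)$. Fix $l$ with $l\ge m+2e(a)$ for all $a\in\Lambda_m$. The preimage $\sX_m^l\subset J_l(X)$ of $\sX_m$ is a Zariski locally trivial $\bA^{n(l-m)}$-bundle over $\sX_m$. So the left side of the formula is $\cL^{-nl}$ times the sum of the classes of the top-dimensional components of $\sX_m^l$.

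Let $\sY_a\subset J_l(Y)$ consist of the jets of order $a_i$ along $E_i$ for all $i\in S$. These jets have order $e(a)$ along $K_\mu$, and $\mu_l^{-1}(\sX_m^l)=\sqcup_{a\in\Lambda_m}\sY_a$. Membership in $\sY_a$ depends only on the truncation to level $m\le l-e(a)$. Hence, by Theorem \ref{thmDL}, $\sY_a$ is a union of fibers of $\mu_l$, and $\sY_a\to\mu_l(\sY_a)$ is a piecewise trivial $\bA^{e(a)}$-fibration. Every jet in $\sX_m^l$ extends to an arc not contained in $f^{-1}(0)$, and this arc lifts to $Y$ since $\mu$ is proper. We obtain a partition into constructible sets
$$
\sX_m^l=\bigsqcup_{a\in\Lambda_m}\mu_l(\sY_a).
$$

Let $I=I(a)$. In local coordinates adapted to the $E_i$, one sees that $\sY_a\to E_I^\circ$ is Zariski locally trivial with fiber $(\bC^*)^{|I|}\times\bA^{nl-\sum_ia_i}$. Since $e(a)+\sum_ia_i=\nu(a)$, the set $\mu_l(\sY_a)$ has codimension $\nu(a)$ in $J_l(X)$, and the classes of the top-dimensional components of its closure add up to $\{E_I\}\cL^{|I|+nl-\nu(a)}$ in $\bZ[\Bir_\bC][\cL^{-1}]$. Summing over the $a$ with $\nu(a)=C_m$ gives the formula.

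Applying $\rho$ gives $t_m=\sum_Ib_Ip_I(m)$, where $b_I\ge 1$ is the number of components of $E_I$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lemPoly}
Suppose that $\al=\dlct(f)$ is finite. Then each $p_I(m)$, and hence also $t_m$, agrees with a polynomial in $m$ for large $m\equiv d$.
\end{lemma}

\begin{proof}
If $N_I\nmid d$, then $p_I(m)=0$ for $m\equiv d$. Otherwise $\epsilon_i=\nu_i-\al N_i\ge 0$ for all $i\in I$. By Proposition \ref{propLin}, for large $m\equiv d$ the number $p_I(m)$ counts the solutions in positive integers of
$$
\sum_{i\in I}a_iN_i=m,\qquad\sum_{i\in I}a_i\epsilon_i=c.
$$
The second equation leaves finitely many choices for the $a_i$ with $\epsilon_i>0$, and does not involve the others. So the number of solutions is the coefficient of $T^m$ in
$$
P(T)\prod_{i\in I,\ \epsilon_i=0}\frac{T^{N_i}}{1-T^{N_i}}
$$
for a fixed $P\in\bZ[T]$. This series becomes a polynomial after multiplication by $(1-T^N)^{|I|}$. Hence $\Delta^{|I|}p_I(m)=0$ for large $m\equiv d$.
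\end{proof}

\begin{subs}{\bf Proof of Theorem \ref{thmB}.}
For $1\le d\le N$, let $Z_d$ be the sum of the terms of $\Ztd_f(T)$ with $m\ge 1$ and $m\equiv d$. If $\dlct(f)=\infty$, then $Z_d=0$. Suppose that $\al=\dlct(f)$ is finite, and let $\delta_d$ be the degree of the polynomial that gives $t_m$ for large $m\equiv d$. Since $0\le p_I(m)\le t_m$, the polynomials that give the $p_I(m)$ have degree at most $\delta_d$. By Lemma \ref{lemTop} and Proposition \ref{propLin}, for large $m\equiv d$ the coefficient of $T^m$ in $(1-\cL^{-\al N}T^N)^{\delta_d+1}Z_d$ is
$$
\cL^{-C_m}\sum_{I\text{ face}}\Delta^{\delta_d+1}p_I(m)\,\{E_I\}\,\cL^{|I|}=0.
$$
For a remarkable number $\al$, put $r(\al)=1+\max\{\delta_d\mid\dlct(f)=\al\}$. This is the integer described in (3). We have shown that
$$
\Ztd_f(T)\cdot\prod_{\al\text{ remarkable}}(1-\cL^{-\al N}T^N)^{r(\al)}
$$
is a polynomial. So $\Ztd_f(T)$ is rational. By (P1), each of its poles is of the form $-\al$ with $\al$ remarkable, and has order at most $r(\al)$.

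Now fix a remarkable $\al$, and choose $d$ with $\dlct(f)=\al$ and $\delta_d=r(\al)-1$. By (\ref{eqLead}) and (\ref{eqLead2}), for large $m\equiv d$ the coefficients of $T^m$ in $\VP(\Zmot_f(T))$ and in $\rho(\Ztd_f(T))$ have the same leading term $t_mw^{2(n-c-\al m)}$. By Proposition \ref{propKey}, both $\Zmot_f(T)$ and $\Ztd_f(T)$ have a pole at $-\al$ of order at least $\delta_d+1=r(\al)$. This proves (1), (2), and (3). \hfill$\Box$
\end{subs}

\section{Examples}\label{secEx}

\begin{example}
Take the plane curve singularity $f=y^4+2x^3y^2+x^6+x^5y$ of \cite[\S 5]{BLSZ}, on a small neighborhood of the origin. On the minimal log resolution the pairs $(N_i,\nu_i)$ for $i=1,\dots,6$ are
$$
(4,2),\quad(6,3),\quad(12,5),\quad(13,6),\quad(26,11),\quad(1,1),
$$
and the faces with two elements are $\{1,3\}$, $\{2,3\}$, $\{3,5\}$, $\{4,5\}$, $\{5,6\}$. The smallest quotient $\nu_i/N_i$ is $5/12$, and $C_{12l}=5l$. For $m=26l+1$ only the faces $\{6\}$ and $\{5,6\}$ can occur in $\Lambda_m$, so $C_{26l+1}=11l+1$. These two slopes give the poles $-5/12$ and $-11/26$.

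Run the proof of Proposition \ref{propKey} with $\al=11/26$. The factors with $\beta=6/13$, $1/2$, $1$ specialize to $1$, and the factor with $\beta=5/12$ specializes to $-U$. Factors of the second kind do not occur when $\al$ is the log canonical threshold. They do no harm because multiplication by $U$ cannot turn an infinite series into a polynomial.
\end{example}

\begin{example}
For $f=xy$ on $\bA^2$ we have $C_m=m$ and $t_m=m+1$, so $-1$ is a double pole of $\Ztd_f(T)$. For $f=x^2y^3$ we have $C_m=\lceil m/3\rceil$ when $m\ge 2$, so the constant $c$ in Proposition \ref{propLin} does depend on $d$. In this case $-1/2$ is also a pole of $\Zmot_f(T)$, although $1/2$ is not a slope of $C_m$.
\end{example}

\end{document}
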